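\documentclass[twoside,notitlepage,11pt]{article}
\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newenvironment{pf}{\begin{proof}}{\end{proof}}
\newcommand{\R}{\ensuremath{\mathcal R}}
\newcommand{\RC}{\ensuremath{\mathcal{RC}}}
\newcommand{\Kay}{\ensuremath{\mathcal K}}
\newcommand{\Ef}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\subs}{\subseteq}
\newcommand{\loe}{\leqslant}
\newcommand{\goe}{\geqslant}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{twi}{Theorem}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title{Kadec norms, products and retractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
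\maketitle

\begin{abstract}
We prove that the compact spaces $K$ for which $C(K)$ has an equivalent pointwise Kadec norm form a class closed under arbitrary products. This solves a problem of Burke, Kubi\'s and Todor\v cevi\'c, whose partial solution required one of two factors to lie in the class \R\ generated from metric compacta by inverse limits of retractions. The method applies to general Banach spaces: Kadec renormability passes to injective tensor products and to spaces of compact operators. We also answer, in the negative, the two questions on class \R\ with which Kubi\'s concluded his study of this class. A retract of a member of \R\ need not belong to \R, and a space generated by retractions and continuous images need not be a continuous image of a member of \R.
\end{abstract}

\section{Introduction}

Let \Kay\ be the class of compact spaces $K$ such that $C(K)$ has an equivalent {\em pointwise Kadec} norm, that is, a norm on whose unit sphere the pointwise and the norm topologies coincide. Besides metric compacta, \Kay\ contains all linearly ordered compacta \cite{HJNR} and the one-point compactification of the full dyadic tree of height $\omega_1$ \cite{Haydon}. For the latter space $C(K)$ has no equivalent strictly convex norm, so \Kay\ reaches beyond the theory of locally uniformly rotund (LUR) norms.

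Burke, Kubi\'s and Todor\v cevi\'c \cite{BKT} showed that \Kay\ is closed under continuous images and under limits of continuous inverse sequences of retractions. They left open whether it is closed under products of two spaces. Their partial answer involves the class \R\ obtained by closing the metric compacta under limits of such sequences.

\begin{twi}[\cite{BKT}]\label{old}
Every product of linearly ordered compacta belongs to \Kay. If $K\in\Kay$ and $L\in\R$, then $K\times L\in\Kay$.
\end{twi}

Kubi\'s \cite{Ku} went on to investigate \R, together with the class \RC\ obtained by closing also under continuous images. His results show how restrictive the assumption $L\in\R$ is. For instance, countably tight members of \RC\ are Corson compact, which already excludes the double arrow.

Two further product theorems come close to the problem. Ribarska \cite{Ri} proved that if $K\in\Kay$ and $C(L)$, with the pointwise topology, has a countable cover by sets of small local norm-diameter, then $C(K\times L)$ has such a cover as well. Her conclusion is a non-convex consequence of having a Kadec norm. Ribarska and Babev \cite{RB} proved the product theorem for pointwise lower semicontinuous LUR norms, where strict convexity is available. We solve the problem in full.

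\begin{twi}\label{A}
The product of any family of spaces from \Kay\ belongs to \Kay.
\end{twi}

For example, arbitrary products of linearly ordered compacta and copies of the compactified dyadic tree are in \Kay. The case of two factors is an instance of a general fact about Banach spaces.

\begin{twi}\label{B}
If Banach spaces $X$ and $Y$ have equivalent Kadec norms, then so does their injective tensor product. If $X^*$ and $Y$ have equivalent Kadec norms, then so does the space of compact operators from $X$ to $Y$.
\end{twi}

The rows $f(p,\cdot)$ of a function $f\in C(K\times L)$ form a compact subset of $C(L)$. Without strict convexity we cannot use slices to locate the rows of functions close to $f$, and we do not try to locate them. We construct countably many convex functions which merely force these rows to stay near {\em some} finite set (Theorem~\ref{key}). The same is done for columns, and an Arzel\`a--Ascoli argument finishes the proof. We also deduce that \Kay\ is preserved by the functor of probability measures.

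The last section concerns \R\ itself. The paper \cite{Ku} ends with two questions: whether \R\ is closed under retracts, and whether each member of \RC\ is a continuous image of a member of \R. Retracts of Valdivia compacta do belong to \R\ \cite[Theorem 4.1]{Ku}. Nevertheless, both answers are negative, in ZFC.

\begin{twi}\label{C}
{\rm(a)} There is a separable continuum of weight $\aleph_1$ which is a retract of a member of \R\ and does not belong to \R.

{\rm(b)} There is a space in \RC\ which is not a continuous image of any member of \R.
\end{twi}

\section{Preliminaries}

Compact spaces are Hausdorff, maps between them are continuous, and Banach spaces are real. The closed unit ball of $Y$ is denoted by $B_Y$. We abbreviate ``lower semicontinuous'' to ``lsc''.

\subsection{Kadec norms}

Let $Y$ be a Banach space and let $\tau=\sigma(Y,G)$, where $G\subs Y^*$ is a linear subspace separating points. A norm is {\em $\tau$-Kadec} if $\tau$ agrees with the norm topology on its unit sphere. It is called {\em Kadec} if this holds for the weak topology. By \cite[Propositions 2.2 and 2.3]{BKT}, a $\tau$-Kadec norm is $\tau$-lsc and satisfies:
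\begin{enumerate}
\item[(K)] For every $a\in Y$ and $\eps>0$ there are a $\tau$-neighborhood $U$ of $a$ and $\delta>0$ such that $\norm{y-a}\loe\eps$ whenever $y\in U$ and $\norm y\loe\norm a+\delta$.
\end{enumerate}
We shall use the following observation. Suppose $\varphi_j$ are countably many nonnegative lsc functions, $y_i\to y$ is a convergent net, and $\limsup_i\sum_j\varphi_j(y_i)\loe\sum_j\varphi_j(y)<\infty$. Then $\varphi_j(y_i)\to\varphi_j(y)$ for every $j$, because both $\varphi_j$ and the sum of the remaining functions are lsc. This gives the standard way of producing Kadec norms.

\begin{lm}\label{crit}
Assume that the norm of $Y$ is $\tau$-lsc and that $N_1,N_2,\dots$ are norm-continuous $\tau$-lsc seminorms on $Y$. Suppose that $\norm{y_i-y}\to0$ for every net $y_i$ which $\tau$-converges to $y$ and satisfies $N_j(y_i)\to N_j(y)$ for all $j$. Then $Y$ has an equivalent $\tau$-Kadec norm.
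\end{lm}

\begin{pf}
Take $\norm\cdot+\sum_jc_jN_j$, where $c_j>0$ and $c_jN_j\loe2^{-j}\norm\cdot$.
\end{pf}

The {\em $\tau$-lsc envelope} of a seminorm $\psi$ is the largest $\tau$-lsc function $\Psi\loe\psi$. Its epigraph is the closure of the epigraph of $\psi$, so $\Psi$ is a seminorm. If $\Psi(y)<c$, then every $\tau$-neighborhood of $y$ contains a point $y'$ with $\psi(y')<c$.

\subsection{Retractive sequences}

A {\em retractive sequence} in a compact space $Y$ is a family $(r_\al)_{\al<\kappa}$ of retractions of $Y$ into itself such that
\begin{itemize}
\item $r_\al r_\beta=r_\al=r_\beta r_\al$ for $\al<\beta$;
\item $r_\delta(y)=\lim_{\al<\delta}r_\al(y)$ for all $y\in Y$ and all limit $\delta\loe\kappa$, where $r_\kappa=\id_Y$.
\end{itemize}
The sets $Y_\al=r_\al[Y]$ increase and have dense union. By \cite[Lemmas 2.1--2.4]{Ku}, such a family is the same thing as a representation of $Y$ as the limit of a continuous inverse sequence of retractions between the spaces $Y_\al$.

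Each member of \R\ has an ordinal {\em rank} \cite[Section 3]{Ku}. Rank $0$ means metrizable. A space of positive rank has a retractive sequence of infinite regular length in which all $Y_\al$ are members of \R\ of smaller rank. Both \R\ and \RC\ are closed under finite sums \cite[Proposition 3.2]{Ku}.

A clopen subset of an inverse limit of compacta is the preimage of a clopen subset of one of the terms. Hence, for every clopen $a\subs Y$ and every limit $\delta\loe\kappa$,
\begin{equation}\label{clopen}
r_\al^{-1}[a]=r_\delta^{-1}[a]\quad\text{for all sufficiently large }\al<\delta.
\end{equation}

\section{Compact sets in spaces with a Kadec norm}

Throughout this section $\tau=\sigma(Y,G)$ and the norm of $Y$ is $\tau$-Kadec. Unless $\tau$ is mentioned, topological terms refer to the norm.

The first lemma says that a Kadec norm can be flat only in a compact set of directions, and that this persists under small perturbations. It is related to the work of Lin, Lin and Troyanski \cite{LLT} on points of continuity and extreme points.

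\begin{lm}\label{flat}
For every $a\in Y$ and $\eps>0$ there are a $\tau$-open set $U\ni a$, a number $\delta>0$ and a finite set $S\subs Y$ such that
$$b\in U\ \text{ and }\ \norm{b+u}+\norm{b-u}\loe2\norm a+\delta\quad\Longrightarrow\quad u\in S+\eps B_Y.$$
\end{lm}

\begin{pf}
By (K), there are $g_1,\dots,g_n\in G$ and $\delta>0$ such that $\norm{y-a}\loe\eps/4$ whenever $\norm y\loe\norm a+\delta$ and $|g_l(y-a)|<\delta$ for all $l$. Put
$$U=\{b\colon|g_l(b-a)|<\delta/2\text{ for all }l\}$$
and let $E$ be the set of pairs $(b,u)$ satisfying the hypothesis of the implication. For $(b,u)\in E$ both $\norm b$ and $\norm u$ are at most $\norm a+\delta/2$. In particular, $\norm{b-a}\loe\eps/4$.

Split $E$ into finitely many nonempty pieces, on each of which the bounded functions $g_1(u),\dots,g_n(u)$ and $\norm{b+u}$ vary by less than $\delta$. Given $(b,u)$ and $(b',u')$ in the same piece, let
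$$y=\tfrac12(b+u)+\tfrac12(b'-u').$$
Then $|g_l(y-a)|<\delta$ for all $l$, and
$$\norm y\loe\tfrac12\bigl(\norm{b'+u'}+\delta+\norm{b'-u'}\bigr)\loe\norm a+\delta.$$
Thus $\norm{y-a}\loe\eps/4$, and therefore
$$\norm{u-u'}=\norm{2(y-a)-(b-a)-(b'-a)}\loe\eps.$$
Let $S$ contain the second coordinate of one pair from each piece.
\end{pf}

We now define the seminorms used in the renorming. For $x=(x_1,\dots,x_k)\in Y^k$ write $|x|=\sum_j\norm{x_j}$. Given integers $k,m\goe1$, define a seminorm on $Y^k\times Y$ by
$$\psi_{k,m}(x,y)=\inf_{u_1,\dots,u_k\in Y}\Bigl(\frac m2\sum_{j=1}^k\bigl(\norm{x_j+u_j}+\norm{x_j-u_j}\bigr)+\Bigl\|y-\sum_{j=1}^ku_j\Bigr\|\Bigr).$$
Let $\Psi_{k,m}$ be its lsc envelope with respect to the product of the topologies $\tau$. Taking $u_j=x_j$ for one index $j$ and $u_l=0$ for the others, we get
\begin{equation}\label{upper}
\Psi_{k,m}(x,y)\loe m|x|+\min_{j\loe k}\norm{y-x_j}.
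\end{equation}
In particular, $\Psi_{k,m}$ is continuous.

Let $\Ef_k$ consist of all linear combinations, with nonnegative rational coefficients, of the functions
$$\norm{x_j}\quad(j\loe k)\qquad\text{and}\qquad\Psi_{l,m}\bigl((x_1,\dots,x_l),x_{l+1}\bigr)\quad(1\loe l<k,\ m\goe1).$$
This is a countable set of continuous $\tau$-lsc seminorms on $Y^k$. Put $\Ef=\bigcup_k\Ef_k$. For $\Phi\in\Ef_k$ and a nonempty set $A\subs Y$ write
$$\Phi[A]=\sup\{\Phi(x)\colon x\in A^k\}.$$

The next result is the heart of the paper. The idea of selecting points by a supremum, perturbed by a small multiple of a second convex function, goes back to Deville's lemma \cite[Lemma VII.1.1]{DGZ}.

\begin{tw}\label{key}
Let $A\subs Y$ be nonempty and compact, and let $\eps>0$. There are $\Phi\in\Ef$, $\delta>0$, $\tau$-open sets $U_1,\dots,U_k$ each meeting $A$, and a finite set $S\subs Y$ with the following property. If $A'\subs Y$ meets every $U_j$ and $\Phi[A']\loe\Phi[A]+\delta$, then $A'\subs S+5\eps B_Y$.
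\end{tw}

\begin{pf}
Call $x\in A^k$ {\em separated} if $\norm{x_j-x_l}>\eps$ for $j\ne l$. Call $\Phi\in\Ef_k$ {\em suitable} if every $x\in A^k$ with $\Phi(x)=\Phi[A]$ is separated. The tuples which are not separated form a compact set. Hence for each suitable $\Phi$ there is $\gamma>0$ such that
\begin{equation}\label{near}
x\in A^k\ \text{ and }\ \Phi(x)\goe\Phi[A]-\gamma\quad\Longrightarrow\quad x\text{ is separated}.
\end{equation}
Consequently, $\Phi(x)+r|x|$ is suitable for all sufficiently small rational $r>0$.

All members of $\Ef_1$ are suitable, and the lengths of separated tuples are bounded. So there is a largest $k$ for which $\Ef_k$ has a suitable member. Fix a suitable
$$\Phi_0(x)=\Theta_0(x)+r|x|,$$
where $\Theta_0\in\Ef_k$ and $r>0$ is rational. Let $\gamma$ satisfy (\ref{near}) for $\Phi_0$, and fix $a\in A^k$ with $\Phi_0(a)=\Phi_0[A]$.

Apply Lemma~\ref{flat} to each $a_j$, with $\eps/k$ in place of $\eps$, obtaining $U_j$, $\delta_j$ and $S_j$. Choose an integer $m$ with $8\eps/m\loe\min_j\delta_j$. Then choose a rational $\eta>0$ with $\eta m\loe r$ and $\eta\diam A\loe\gamma$. Define
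$$\Theta(x)=\Phi_0(x)-\eta m|x|,\qquad\Phi(x,y)=\Theta(x)+\eta\Psi_{k,m}(x,y).$$
Since $\eta m\loe r$, we have $\Theta\in\Ef_k$ and $\Phi\in\Ef_{k+1}$. We claim that
\begin{equation}\label{stop}
\Phi[A]\loe\Phi_0(a)+\eta\eps.
\end{equation}
Suppose not, and let $(x,y)$ be any point of $A^{k+1}$ at which $\Phi$ attains the value $\Phi[A]$. By (\ref{upper}),
$$\Phi_0(a)+\eta\eps<\Phi(x,y)\loe\Phi_0(x)+\eta\min_j\norm{y-x_j}.$$
As $\Phi_0(x)\loe\Phi_0(a)$, it follows that $\norm{y-x_j}>\eps$ for all $j$. It also follows that $\Phi_0(x)\goe\Phi_0(a)-\gamma$, so $x$ is separated. Thus $(x,y)$ is separated, and $\Phi$ is suitable. This contradicts the maximality of $k$ and proves (\ref{stop}).

By lower semicontinuity, we may shrink the $\tau$-open sets $U_j\ni a_j$ so that every $x\in U_1\times\dots\times U_k$ satisfies
\begin{equation}\label{shrink}
\Theta(x)>\Theta(a)-\eta\eps\qquad\text{and}\qquad\norm{x_j}>\norm{a_j}-\frac{\eps}{km}\quad(j\loe k).
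\end{equation}
Put $\delta=\eta\eps$ and $S=S_1+\dots+S_k$.

Let $A'$ be as in the statement. Pick $b_j\in A'\cap U_j$ for $j\loe k$, and let $y\in A'$ be arbitrary. By (\ref{stop}),
$$\Theta(b)+\eta\Psi_{k,m}(b,y)\loe\Phi[A']\loe\Theta(a)+\eta m|a|+2\eta\eps.$$
Together with (\ref{shrink}), this gives $\Psi_{k,m}(b,y)<m|a|+3\eps$.

Let $V$ be a $\tau$-neighborhood of $y$. There are $x\in U_1\times\dots\times U_k$ and $y'\in V$ with $\psi_{k,m}(x,y')<m|a|+3\eps$. That is, for some $u_1,\dots,u_k\in Y$ we have
$$m\sum_jt_j+\Bigl\|y'-\sum_ju_j\Bigr\|<3\eps,\quad\text{where } t_j=\frac{\norm{x_j+u_j}+\norm{x_j-u_j}}2-\norm{a_j}.$$
By (\ref{shrink}), $t_j\goe\norm{x_j}-\norm{a_j}>-\eps/(km)$ for all $j$. Hence $\norm{y'-\sum_ju_j}<4\eps$ and $2t_j<8\eps/m\loe\delta_j$ for all $j$. The choice of $U_j$, $\delta_j$, $S_j$ yields $u_j\in S_j+(\eps/k)B_Y$, and so $y'\in S+5\eps B_Y$.

We have shown that $y$ lies in the $\tau$-closure of $S+5\eps B_Y$. This set is a finite union of closed balls, hence it is $\tau$-closed.
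\end{pf}

\section{Main results}

\subsection{Two factors}

Let $I,J$ be nonempty sets and let $X\subs\ell_\infty(I)$ and $Y\subs\ell_\infty(J)$ be closed subspaces. Denote by $X\square Y$ the set of all $z\in\ell_\infty(I\times J)$ whose {\em rows} $z(p,\cdot)$ form a relatively compact subset of $Y$ and whose {\em columns} $z(\cdot,q)$ form a relatively compact subset of $X$. It is a closed subspace of $\ell_\infty(I\times J)$.

\begin{tw}\label{box}
If $X$ and $Y$ have equivalent pointwise Kadec norms, then so does $X\square Y$.
\end{tw}

\begin{pf}
Let $\Ef$ be the family constructed in Section 3 from a pointwise Kadec norm on $Y$. For $\Phi\in\Ef_k$ define
$$N_\Phi(z)=\sup_{p_1,\dots,p_k\in I}\Phi\bigl(z(p_1,\cdot),\dots,z(p_k,\cdot)\bigr).$$
This is a continuous, pointwise lsc seminorm on $X\square Y$. Define analogous seminorms using columns and a pointwise Kadec norm on $X$. We verify the hypothesis of Lemma~\ref{crit} for these countably many seminorms.

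Let $z_i\to z$ pointwise, and assume that each of the seminorms converges along this net to its value at $z$. Fix $\eps>0$. Let $A$ be the closure of the set of rows of $z$, and let $A_i$ be the set of rows of $z_i$. Then $\Phi[A_i]\to\Phi[A]$ for all $\Phi\in\Ef$. A pointwise open set meeting $A$ contains some row $z(p,\cdot)$, so it contains $z_i(p,\cdot)$ for all large $i$.

By Theorem~\ref{key}, there is therefore a finite set $S\subs Y$ such that, for all large $i$, every row of $z_i$ and of $z$ is within $\eps$ of $S$ in the supremum norm. Since $S$ is a finite set of bounded functions, there are a finite set $J_0\subs J$ and a function $q\mapsto q'$ from $J$ to $J_0$ with $|y(q)-y(q')|\loe\eps$ for all $y\in S$ and $q\in J$. Thus
$$|w(p,q)-w(p,q')|\loe3\eps\qquad(p\in I,\ q\in J)$$
whenever $w=z$, or $w=z_i$ with $i$ large.

The same argument for columns gives a finite set $I_0\subs I$ and a function $p\mapsto p'$ from $I$ to $I_0$ with $|w(p,q)-w(p',q)|\loe3\eps$. Hence, for large $i$,
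$$\norm{z_i-z}_\infty\loe12\eps+\max_{I_0\times J_0}|z_i-z|.$$
The last term tends to $0$.
\end{pf}

\begin{wn}\label{two}
If $K,L\in\Kay$, then $K\times L\in\Kay$.
\end{wn}

\begin{pf}
For $f\in C(K\times L)$ the maps $p\mapsto f(p,\cdot)$ and $q\mapsto f(\cdot,q)$ are norm-continuous. So $C(K\times L)$ is a subspace of $C(K)\square C(L)$.
\end{pf}

\begin{proof}[Proof of Theorem \ref{B}]
Regard $X$ and $Y$ as subspaces of $\ell_\infty(B_{X^*})$ and $\ell_\infty(B_{Y^*})$. Their pointwise topologies are then the weak topologies. The injective tensor product is the closed linear span of the functions $(x^*,y^*)\mapsto x^*(x)y^*(y)$, so it is a subspace of $X\square Y$. A pointwise Kadec norm on this subspace is Kadec, because the weak topology lies between the pointwise and the norm topologies.

For the second statement, regard $X^*$ as a subspace of $\ell_\infty(B_{X^{**}})$. If $T\colon X\to Y$ is compact, then $T^{**}$ maps $B_{X^{**}}$ into a compact subset of $Y$, and $T^*$ is compact. Hence the function $(x^{**},y^*)\mapsto x^{**}(T^*y^*)$ belongs to $X^*\square Y$. Its supremum norm equals $\norm T$, so the compact operators form a subspace of $X^*\square Y$.
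\end{proof}

\subsection{Arbitrary products}

The passage from finite to infinite products uses the selection technique of \cite[Section 4]{BKT}. We give a direct argument.

\begin{proof}[Proof of Theorem \ref{A}]
Let $K=\prod_{\gamma\in\Gamma}K_\gamma$, where $K_\gamma\in\Kay$. By Corollary~\ref{two}, all finite subproducts are in \Kay, so we may assume that $\Gamma$ is infinite. Fix $e\in K$.

For a finite set $F\subs\Gamma$, let $(P_Ff)(x)$ be the value of $f$ at the point which agrees with $x$ on $F$ and with $e$ elsewhere. Then $P_F$ is a pointwise continuous norm-one projection of $C(K)$ onto a copy of $C(\prod_{\gamma\in F}K_\gamma)$. Fix an equivalent pointwise Kadec norm $\norm\cdot_F\loe\norm\cdot_\infty$ on its range. Put
$$\osc_\gamma f=\sup\{|f(x)-f(y)|\colon x,y\in K\text{ agree outside }\{\gamma\}\}.$$
For $n\goe0$ and $m\goe1$ define
$$N_{n,m}(f)=\sup_{|F|=n}\Bigl(\sum_{\gamma\in F}\osc_\gamma f+\frac1m\norm{P_Ff}_F+\frac1m\norm{f-P_Ff}_\infty\Bigr).$$
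These are continuous, pointwise lsc seminorms. Suppose that $f_i\to f$ pointwise and $N_{n,m}(f_i)\to N_{n,m}(f)$ for all $n,m$. Fix $\eps>0$.

Functions depending on finitely many coordinates are dense in $C(K)$. Hence $(\osc_\gamma f)_{\gamma}\in c_0(\Gamma)$, and there is a finite $F_0$ such that $\norm{f-P_Ff}_\infty<\eps$ for all finite $F\supseteq F_0$. Choose $t>0$ below all the nonzero numbers $\osc_\gamma f$ with $\gamma\in F_0$, and let
$$F=\{\gamma\colon\osc_\gamma f\goe t\},\qquad n=|F|.$$
Then $P_Ff=P_{F\cup F_0}f$, so $\norm{f-P_Ff}_\infty<\eps$.

Since $\sup_{\gamma\notin F}\osc_\gamma f<t$, replacing $F$ by another $n$-element set lowers $\sum_{\gamma\in F}\osc_\gamma f$ by at least a fixed positive amount. The remaining two terms add up to at most $3\norm f_\infty/m$. So for large $m$ the supremum defining $N_{n,m}(f)$ is attained at $F$.

Fix such an $m$. The expression corresponding to $F$, evaluated at $f_i$, is at most $N_{n,m}(f_i)$, and all its summands are lsc. The observation preceding Lemma~\ref{crit} gives
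$$\norm{P_Ff_i}_F\to\norm{P_Ff}_F\qquad\text{and}\qquad\norm{f_i-P_Ff_i}_\infty\to\norm{f-P_Ff}_\infty.$$
By (K), $P_Ff_i\to P_Ff$ in norm. Thus $\limsup_i\norm{f_i-f}_\infty\loe2\eps$, and Lemma~\ref{crit} applies.
\end{proof}

Replacing the pointwise topology by the weak one and using Theorem~\ref{B}, the same proof shows that $C(\prod_\gamma K_\gamma)$ has an equivalent Kadec norm whenever each $C(K_\gamma)$ has one.

\subsection{Probability measures}

Let $P(K)$ be the space of Radon probability measures on $K$, with the weak$^*$ topology.

\begin{wn}
If $K\in\Kay$, then $P(K)\in\Kay$.
\end{wn}

\begin{pf}
Define norm-one operators $R_n\colon C(P(K))\to C(K^n)$ and $E_n\colon C(K^n)\to C(P(K))$ by
$$R_nf(x_1,\dots,x_n)=f\Bigl(\frac{\delta_{x_1}+\dots+\delta_{x_n}}n\Bigr),\qquad E_nh(\mu)=\int h\,d\mu^n.$$
The operator $R_n$ is pointwise continuous. As in Bernstein's proof of the Weierstrass theorem, $E_nR_nf\to f$ uniformly. Indeed, for $f(\mu)=\prod_{j\loe d}\int\varphi_j\,d\mu$ with $\varphi_j\in C(K)$, this follows by expanding the product, since the proportion of terms with distinct indices tends to $1$. Such functions span a dense subspace.

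By Corollary~\ref{two}, $C(K^n)$ has an equivalent pointwise Kadec norm $\norm\cdot_n$. Let $N_{n,m}$ be the pointwise lsc envelope of the seminorm
$$\nu_{n,m}(f)=m\norm{R_nf}_n+\norm{f-E_nR_nf}_\infty.$$
Suppose that $f_i\to f$ pointwise and $N_{n,m}(f_i)\to N_{n,m}(f)$ for all $n,m$. Given $\eps>0$, fix $n$ with $\norm{f-E_nR_nf}_\infty<\eps$ and put $c=\norm{R_nf}_n$. By (K) and lower semicontinuity, there are $m$ and a pointwise open set $U\ni R_nf$ such that each $h\in U$ satisfies $\norm h_n>c-\eps/m$, and also $\norm{h-R_nf}_\infty\loe\eps$ provided that $\norm h_n\loe c+\eps/m$.

Let $D=\{g\colon R_ng\in U,\ \nu_{n,m}(g)<mc+\eps\}$. Every $g\in D$ satisfies $\norm{g-E_nR_ng}_\infty<2\eps$ and $\norm{R_ng-R_nf}_\infty\loe\eps$, hence $\norm{g-f}_\infty\loe4\eps$. For large $i$ we have $R_nf_i\in U$ and $N_{n,m}(f_i)<mc+\eps$, so $f_i$ is in the pointwise closure of $D$. Thus $\norm{f_i-f}_\infty\loe4\eps$, and Lemma~\ref{crit} applies.
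\end{pf}

\section{Two examples concerning class \R}

For $x\in[0,1]^{\omega_1}$ and $\al\loe\omega_1$, we write $x|\al$ for the point obtained from $x$ by replacing all coordinates with index $\goe\al$ by $0$.

\subsection{Retracts}

We construct a space whose identity map is approximated by maps into members of \R, although it cannot be approximated by retractions onto such spaces. The passage from approximation to a retract is analogous to Pe\l czy\'nski's embedding of separable spaces with the bounded approximation property as complemented subspaces of spaces with a basis \cite{Pe}.

Let $C\subs[0,1]$ be the ternary Cantor set. For each of its gaps $(a,b)$, take the closure in the plane of the graph of
$$t\mapsto(b-a)\sin^2\frac{\pi(b-a)}{t-a},\qquad a<t\loe b.$$
Let $M$ be the union of $C\times\{0\}$ and all these curves. It is compact. It is also connected, since it projects onto $[0,1]$ with connected fibers.

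Put $o=(0,0)$ and $p_k=(2\cdot3^{-k},0)$ for $k\goe1$. Each of these is the only point of $M$ with its abscissa. No path in $M$ crosses a gap, because of the oscillation at its left end. Therefore:
\begin{enumerate}
\item[(M1)] A connected subset of $M$ containing $o$ and another point contains all but finitely many $p_k$.
\item[(M2)] Every path in $M$ starting at $o$ is constant.
\end{enumerate}
For $n\goe2$ define $h_n\colon M\to M$ as follows. Points with abscissa $\loe2\cdot3^{-n}$ are sent to $o$. On the subset $p_n+3^{-n}M$ we put $h_n(w)=3(w-p_n)$. All other points are fixed.

The three formulas match at $p_n$ and at $(3^{1-n},0)$, so $h_n$ is continuous. It maps $3^{1-n}M$ into itself and fixes the rest of $M$. Hence:
\begin{enumerate}
\item[(M3)] $h_n\to\id_M$ uniformly and $h_nh_l=h_n$ for $l>n$. Moreover, $h_n(o)=o$, $h_n(p_k)=p_k$ for $k<n$, and $h_n(p_k)=o$ for $k\goe n$.
\end{enumerate}

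\begin{proof}[Proof of Theorem \ref{C}(a)]
Choose a sequence $(z_k)_{k\goe1}$ in the separable space $[0,1]^{\omega_1}$ such that each of its tails is dense. Define subsets of $M\times[0,1]^{\omega_1}$ by
$$Z=\{o\}\times[0,1]^{\omega_1},\qquad I_k=\{(p_k,tz_k)\colon0\loe t\loe1\},$$
$$X_n=(M\times\{0\})\cup Z\cup\bigcup_{k<n}I_k,\qquad X=\bigcup_{n\goe2}X_n.$$
Since $p_k\to o$, the space $X$ is a continuum of weight $\aleph_1$. The open set $X\setminus Z$ is second countable, and every point of $Z$ is a cluster point of the sequence $(p_k,z_k)$. In particular, $X$ is separable. By (M2), $Z$ is a path component of $X$.

We first show that $X$ is a retract of a member of \R. Each $X_n$ is in \R, as witnessed by the retractions which send $(o,z)$ to $(o,z|\al)$ and fix $X_n\setminus Z$. By (M3), $H_n=h_n\times\id$ maps $X$ into $X_n$. Let
$$Y=(\{\omega\}\times X)\cup\bigcup_{2\loe n<\omega}(\{n\}\times X_n),$$
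a closed subset of $(\omega+1)\times X$. Define $r_n(l,x)=(l,x)$ for $l\loe n$, and $r_n(l,x)=(n,H_n(x))$ for $n<l\loe\omega$. By (M3), this is a retractive sequence in $Y$. The range of $r_n$ is $X_2\oplus\dots\oplus X_n$, so $Y\in\R$. The map $(l,x)\mapsto(\omega,x)$ retracts $Y$ onto a copy of $X$.

Now let $\mathcal C$ be the family of all nonmetrizable retracts of $X$ which are not contained in $Z$. We shall show that $\mathcal C\cap\R=\emptyset$. This suffices, because $X\in\mathcal C$.

We claim that $X'\setminus Z$ is dense in $X'$ for every $X'\in\mathcal C$. Let $r\colon X\to X'$ be a retraction. Being nonmetrizable, $X'$ meets $Z$. Since $X'$ is connected, (M1) shows that it meets $I_k$ for all large $k$. For such $k$, the path connected set $r[I_k]$ contains a point outside $Z$, so it is disjoint from $Z$. Every $x\in X'\cap Z$ is a cluster point of the sequence $r(p_k,z_k)$, and the claim follows.

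Suppose that $X'\in\mathcal C\cap\R$ has the least possible rank. Take a retractive sequence in $X'$ of regular length $\kappa$, whose ranges $X'_\al$ have smaller rank.

If $\kappa=\omega$, then $X'$ embeds in $\prod_nX'_n$, so $X'_n$ is nonmetrizable for large $n$. Since $\bigcup_nX'_n$ is dense in $X'$, we also have $X'_n\not\subs Z$ for large $n$. Thus $X'_n\in\mathcal C$ for some $n$, a contradiction.

If $\kappa>\omega$, then a single $X'_\al$ meets all nonempty members of a countable base of $X'\setminus Z$. By the claim, $X'_\al=X'$, which is again a contradiction.
\end{proof}

\subsection{Gaps}

Members of \R\ have no cutting P-points \cite[Theorem 4.5]{Ku}. We need a separation property in the same spirit.

\begin{lm}\label{gap}
Let $Y\in\R$. Let $(a_\xi)_{\xi<\omega_1}$ and $(b_\xi)_{\xi<\omega_1}$ be nondecreasing sequences of clopen subsets of $Y$ with $a_\xi\cap b_\xi=\emptyset$ for all $\xi$. Then some clopen set contains all $a_\xi$ and is disjoint from all $b_\xi$.
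\end{lm}

\begin{pf}
We use induction on the rank. A metric compactum has only countably many clopen sets, so in that case both sequences are eventually constant.

Otherwise, take a retractive sequence $(r_\al)_{\al<\kappa}$ of regular length with ranges $Y_\al$ of smaller rank, and write $a^\al=r_\al^{-1}[a]$. Apply the inductive hypothesis to the traces of the two sequences on $Y_\al$, and take preimages under $r_\al$. This gives clopen sets $c_\al\subs Y$ with
$$a_\xi^\al\subs c_\al\quad\text{and}\quad b_\xi^\al\cap c_\al=\emptyset\qquad\text{for all }\xi<\omega_1.$$
If $\kappa\ne\omega_1$, then by (\ref{clopen}) there is $\al<\kappa$ such that $a_\xi^\al=a_\xi$ and $b_\xi^\al=b_\xi$ for uncountably many $\xi$. The set $c_\al$ is as required.

Let $\kappa=\omega_1$. By (\ref{clopen}) and the pressing down lemma, there is $\al<\omega_1$ such that $a_\delta^\delta=a_\delta^\al$ and $b_\delta^\delta=b_\delta^\al$ for uncountably many limit ordinals $\delta$. Given $\xi$, choose such a $\delta>\xi$ so large that $a_\xi^\delta=a_\xi$ and $b_\xi^\delta=b_\xi$. Then
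$$a_\xi=a_\xi^\delta\subs a_\delta^\delta=a_\delta^\al\subs c_\al.$$
Similarly, $b_\xi\subs b_\delta^\al$ is disjoint from $c_\al$.
\end{pf}

\subsection{Continuous images}

Let $S$ be the Stone space of the algebra of subsets of $\omega$ generated by the finite sets and an almost disjoint family of size $\aleph_1$. It is a $0$-dimensional compactification of $\omega$ of weight $\aleph_1$. As noted in \cite{Ku} after Corollary 4.4, $S\notin\RC$: it is countably tight, separable and nonmetrizable.

\begin{proof}[Proof of Theorem \ref{C}(b)]
Put $\Gamma=S^{\omega_1}$, $F=S\times\Gamma$ and $P=(\omega+1)\times\Gamma$. Collapsing $S\setminus\omega$ to a point in the first factor gives a surjection $F\to P$. Regard $F$ as a subspace of $\{0,1\}^{\omega_1}$ and let
$$Q=\{(\al,x|\al)\colon\al\loe\omega_1,\ x\in F\}\subs(\omega_1+1)\times\{0,1\}^{\omega_1}.$$
This space is $0$-dimensional. It is compact, being a continuous image of $(\omega_1+1)\times F$. For $\xi<\omega_1$, the set $Q_\xi$ of points with first coordinate $\loe\xi$ is clopen and metrizable. The maps $(\al,y)\mapsto(\min\{\al,\xi\},y|\xi)$ form a retractive sequence with ranges $Q_\xi$. Hence $Q\in\R$.

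Identify $F$ with $\{\omega_1\}\times F\subs Q$. Let $q\colon Q\to Z$ be the quotient map which acts on $F$ as the surjection $F\to P$ and makes no other identifications. Then $Z\in\RC$, and $P$ is a closed subspace of $Z$.

Let $A=\Gamma\cup\{\infty\}$ be the one-point compactification of the set $\Gamma$ taken with the discrete topology. Define a closed subspace $X$ of $Z\times A$ by
$$X=(Z\times\{\infty\})\cup\bigcup_{s\in\Gamma}W_s,\qquad W_s=\{((k,s),s)\colon k\loe\omega\}.$$
Each $W_s$ is a clopen copy of $\omega+1$.

Enumerate $\Gamma$ as $\{s_\beta\colon\beta<\lambda\}$. Let $r_\al$ change the second coordinate $s_\beta$ to $\infty$ for all $\beta\goe\al$. This is a retractive sequence in $X$. Its first range is a copy of $Z$, and each successor range is the sum of the previous one and $\omega+1$. By transfinite induction, $X\in\RC$.

Suppose that $Y\in\R$ and that $f\colon Y\to X$ is onto. Let $g\colon Y\to Z$ be the composition of $f$ with the projection. We shall find a clopen subset of $Y$ which maps onto $S$. This gives a contradiction, since every nonempty clopen subset of $Y$ is a continuous image of $Y$ and so belongs to \RC.

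If a clopen set $D\subs Q$ is a union of fibers of $q$, then $q[D]$ is clopen in $Z$, and we put $D^*=g^{-1}[q[D]]$. This applies in particular when $D\cap F=\emptyset$. Let
$$U=g^{-1}[Z\setminus P]=\bigcup_{\xi<\omega_1}Q_\xi^*.$$
For each clopen $a\subs S$ choose a clopen $\widehat a\subs Q$ with $\widehat a\cap F=a\times\Gamma$, taking $\widehat S=Q$. Apply Lemma~\ref{gap} to the sequences $(\widehat a\cap Q_\xi)^*$ and $(Q_\xi\setminus\widehat a)^*$. We obtain a clopen set $O_a\subs Y$ such that
\begin{equation}\label{trace}
O_a\cap Q_\xi^*=(\widehat a\cap Q_\xi)^*\qquad\text{for all }\xi<\omega_1.
\end{equation}
If $a=S$, or $a=\{k\}$ with $k\in\omega$, then $\widehat a$ is a union of fibers of $q$. In these cases we take $O_a=(\widehat a)^*$.

Enumerate all pairs of clopen subsets of $S$ as $(a_\gamma,b_\gamma)$, $\gamma<\omega_1$. Using symmetric differences, put
$$N_\gamma=O_{a_\gamma\setminus b_\gamma}\,\triangle\,(O_{a_\gamma}\setminus O_{b_\gamma}),\qquad
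D_\gamma=\widehat{a_\gamma\setminus b_\gamma}\,\triangle\,\bigl(\widehat{a_\gamma}\setminus\widehat{b_\gamma}\bigr).$$
The clopen set $D_\gamma$ misses $F$, and (\ref{trace}) gives $N_\gamma\cap U=D_\gamma^*$. Hence $N_\gamma\setminus U$ is clopen in $Y$, and $g$ maps it into $P=(\omega+1)\times S^{\omega_1}$. The projection of $g[N_\gamma\setminus U]$ to the $\gamma$-th copy of $S$ is empty or belongs to \RC. It therefore omits some point $s(\gamma)\in S$.

This defines a point $s\in\Gamma$. Let $V=f^{-1}[W_s]$. It is clopen in $Y$, and $g[V]=(\omega+1)\times\{s\}\subs P$. So $V$ misses $U$ and, by the choice of $s$, it misses every $N_\gamma$.

Consequently, the assignment $a\mapsto O_a\cap V$ preserves differences and sends $S$ to $V$. It is thus a homomorphism from the algebra of clopen subsets of $S$ to that of $V$. For $k\in\omega$, the set $O_{\{k\}}\cap V$ is nonempty, because $(k,s)\in g[V]$. Every nonempty clopen subset of $S$ meets $\omega$, so the homomorphism is injective. By Stone duality, $V$ maps onto $S$.
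\end{proof}

The results above suggest the following questions.

\begin{question}
If $K\in\Kay$, does the hyperspace of closed subsets of $K$ belong to \Kay?
\end{question}

\begin{question}
Is there a $0$-dimensional space as in Theorem~\ref{C}(a)? Is there a space of weight $\aleph_1$ as in Theorem~\ref{C}(b)?
\end{question}

\end{document}
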